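\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{{\bf 1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Which perpetual integral functionals are hitting times?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Salminen and Yor asked for conditions on a transient linear diffusion $X$ and a
Borel function $f\ge0$ under which $\int_0^\infty f(X_t)\,dt$ has the law of the
first hitting time of a point for another diffusion. Time change settles the case
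where $f$ is positive on an interval and zero outside it. We give a necessary and
sufficient condition, valid for every $f$, by determining which of the hitting time
laws of gap diffusions, described by Yamazato, belong to regular diffusions.

Explicit answers follow for large classes of functions. They can depend on more
than the topology of the zero set of $f$. For instance, the time spent in
$(-\infty,-\ell')\cup(-\ell,1)$, $0\le\ell<\ell'$, by a Brownian motion with
positive drift has the law of a diffusion hitting time if and only if $\ell$ is not
an odd integer.

\medskip\noindent
Keywords: perpetual functional, gap diffusion, Krein string, de Branges space.

\smallskip\noindent
AMS Classification: 60J60, 60J55, 34A55, 46E22.
\end{abstract}

\section{Introduction and summary}

Let $X$ be a regular linear diffusion without killing, on an interval with end
points $l<r$. It starts at $x<r$ and tends a.s.\ to $r$ as time increases to the
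life time $\zeta$. For a Borel function $f\ge0$ we consider
$$I(f):=\int_0^\zeta f(X_t)\,dt,$$
which is assumed to be a.s.\ finite. The basic example is Brownian motion
$B^{(\mu)}$ with drift $\mu>0$, started at $0$. By a \emph{hitting law} we mean the
law of an a.s.\ finite time $H_b(Z)=\inf\{t:Z_t=b\}$, where $Z$ is a regular
diffusion in the sense of \cite{IM}, started at a fixed point other than $b$. The
question raised in \cite{SY} is when $I(f)$ has a hitting law. The following is
known.

{\bf 1)} Salminen and Yor \cite[Propositions 2.1 and 2.3]{SY} give a positive
answer for $B^{(\mu)}$ when $f=(g')^2$ or $f=(g')^2\one_{(0,\infty)}$, with
$g\in C^2$ and $g'\ne0$. Extensions to other diffusions are in \cite{BS,KSY,SW}.
The method is random time change. If $f$ vanishes on an interval between two parts
of its support, the time changed process jumps over that interval. It is then only
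a gap diffusion.

{\bf 2)} Biane \cite{Bi} generalizes the Ciesielski--Taylor identity by
interchanging scale and speed; see also \cite{CT} and \cite[Proposition 4.6]{SY}.
When $f$ does not vanish to the left of $x$, the resulting diffusion has a random
starting point.

{\bf 3)} Yamazato \cite{Y} characterizes the hitting time laws of gap diffusions.
They are certain convolutions of a sum of exponential variables with a mixture of
exponential laws. For a regular diffusion the sum must be infinite \cite{JS}. From
an entrance boundary only the sum is present \cite{Ke}. We know of no earlier
criterion that singles out the regular diffusions within Yamazato's class.

Our main result, Proposition \ref{main}, is such a criterion. It therefore answers
the question for all $X$ and $f$. The idea is as follows. In Yamazato's
representation, a sequence of spectral weights can be shared freely between the two
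sides of the starting point without changing the law. We show that a generic
sharing removes all the gaps, unless one of two explicit summability conditions
holds. In those cases a gap persists. An exceptional alternative, which involves a
reflecting or entrance boundary, completes the criterion.

The representation of a given law need not be unique, and the criterion asks that
some representation pass the test. This quantifier disappears when the spectrum to
the left of $x$ is continuous and contains a half-line. In that case we obtain a
necessary and sufficient condition directly in terms of $X$ and $f$ (Proposition
\ref{rigid}). At the other extreme, if the representation is sufficiently far from
unique, the law is always a hitting law (Proposition \ref{loose}).

Section 2 contains the criterion. Section 3 applies it to particular functionals,
and Section 4 gives the sufficient condition just mentioned. The facts about
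strings that we use are stated in the Appendix. The table lists some consequences
for $X=B^{(\mu)}$. In it, $f$ is locally integrable and integrable at $+\infty$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|p{7.6cm}|p{5.3cm}|}
\hline
Ref. & Function $f$ & Hitting law?\\ \hline
\ref{onesided} & zero on $(-\infty,0)$, not a.e.\ zero & yes, without sticky points\\ \hline
\ref{right} & positive on some $(-\infty,\varepsilon)$, $\varepsilon>0$, with $\int_{-\infty}^0f=\infty$ & yes\\ \hline
\ref{rigid} & indicator of $(-\infty,0)\cup(1,2)$ & no\\ \hline
\ref{odd} & indicator of $(-\infty,-\ell')\cup(-\ell,1)$, $0\le\ell<\ell'$ & iff $\ell\notin\{1,3,5,\dots\}$\\ \hline
\ref{bounded} & indicator of a bounded set $A$ containing an interval of $(0,\infty)$ longer than $6|A\cap(-\infty,0)|$ & yes\\ \hline
\end{tabular}
\end{center}

\section{A criterion for hitting laws}

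Choose the scale function of $X$ with $S(x)=0$ and $S(r)=1$. Normalize the speed
measure $m^X$ so that the generator is $\frac{d}{dm^X}\frac{d}{dS}$. Let $\nu$ be
the image of $f\,dm^X$ under $S$, viewed as a measure on $(-\infty,1)$. We call
$\nu$ \emph{admissible} if it is a Radon measure and
$\int_{(0,1)}(1-y)\,\nu(dy)<\infty$. This is the usual condition for finiteness of
$I(f)$ (cf.\ \cite{KSY}), and we assume it. By the Feynman--Kac formula,
\begin{equation}\label{FK}
{\bf E}\,e^{-\lambda I(f)}=\Phi_\nu(\lambda):=\frac{\psi_\lambda(0)}{\psi_\lambda(1-)},
\end{equation}
where $\psi_\lambda$ is a positive non-decreasing solution of
$d\psi'=\lambda\psi\,d\nu$ on $(-\infty,1)$. Taking $f=1$, we see that the hitting
laws are those with transform $\Phi_\nu$, where $\nu$ is admissible and
\begin{equation}\label{regular}
\supp\nu=(-\infty,1)\quad\text{or}\quad\supp\nu=[-\ell,1)\ \text{ for some }\ell\ge0 .
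\end{equation}
Allowing a start at an entrance boundary adds no further laws; see Remark
\ref{entrance}.

A \emph{string} is a Radon measure $m$ on $[0,\infty)$. A \emph{spectral measure}
is a measure $\rho$ on $(0,\infty)$ with $\int(1+s)^{-1}\rho(ds)<\infty$. Krein's
correspondence (Theorem \ref{krein}) assigns to $\rho$ a string $m_\rho$ with no
atom at $0$. Put
$$\Sigma(\rho):=\{0\}\cup\supp m_\rho .$$
A \emph{gap} of $\rho$ is a bounded component $(c,d)$ of
$[0,\infty)\setminus\Sigma(\rho)$. We call $\rho$ \emph{full} if
$\Sigma(\rho)=[0,\infty)$. We call it \emph{of trace class} if it is carried by a
sequence with summable reciprocals.

For $s\in\mathbb C$ let $p(\cdot,s)$ solve $dp'=-sp\,dm_\rho$ with $p(0)=0$ and
$p'(0)=1$, and write $q=p'$. For $y\in\Sigma(\rho)$ define the space of entire
functions
\begin{equation}\label{spaces}
\cH_y:=\Big\{\hat h(s)=\int_0^yh(v)\,q(v,s)\,dv\ :\ h\in L^2(0,y)\Big\}.
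\end{equation}
If $(c,d)$ is a gap, then $\hat h\in\cH_d$ belongs to $\cH_c$ exactly when
$\int_c^dh=0$.

For a finite or infinite sequence $0<a_1<a_2<\cdots$ with $\sum1/a_n<\infty$, let
$P_a(\lambda)=\prod(1+\lambda/a_n)$. A \emph{factorization} of a Laplace transform
$\Phi$ is a representation
\begin{equation}\label{fact}
\frac1{\Phi(\lambda)}=P_a(\lambda)\,(1+k(\lambda)),\qquad
k(\lambda)=\gamma\lambda+\int\frac{\lambda}{\lambda+s}\,(\sigma+\tau)(ds).
\end{equation}
Here $\gamma\ge0$, $\sigma$ and $\tau$ are spectral measures, $\sigma$ does not
charge the points $a_n$, and $\tau=\sum W_n\delta_{a_n}$ with all $W_n>0$. For a
sequence $t=(t_n)$ in $[0,1]$ and an integer $N\ge0$ we write
$$\tau_t=\sum_n t_nW_n\delta_{a_n},\qquad \tau^N=\sum_{n\le N}W_n\delta_{a_n}.$$

An admissible $\nu$ gives rise to two strings. The left string $m^-$ is the image
of $\nu|_{(-\infty,0]}$ under $y\mapsto-y$. The right string $m^+$ is the image of
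$(1-y)^2\nu(dy)|_{(0,1)}$ under $y\mapsto\eta=y/(1-y)$. Let $\sigma^\pm$ be their
spectral measures. The next statement is Yamazato's theorem \cite{Y} in the form we
need; compare also \cite{E}.

\begin{proposition}\label{yam}
The admissible measures with $\Phi_\nu=\Phi$ are obtained by choosing a
factorization of $\Phi$ and numbers $t_n\in[0,1)$, and setting
$$\nu(\{0\})=\gamma,\qquad\sigma^-=\sigma+\tau_t,\qquad\sigma^+=\tau_{1-t}.$$
\end{proposition}

\begin{proof}
Admissibility means that $m^\pm$ are strings and $\int\eta\,m^+(d\eta)<\infty$. The
last condition says that $\sigma^+=\sum w_n\delta_{a_n}$, $w_n>0$, is of trace
class. Let $k^\pm$ be the Krein functions of $m^\pm$, and take $\psi_\lambda(0)=1$.
Then $\psi_\lambda'(0+)=k^-(\lambda)$.

The function $U(\eta)=(1+\eta)\psi_\lambda(y)$ solves $dU'=\lambda U\,dm^+$, with
$U(0)=1$ and $U'(0)=1+k^-$. It therefore differs from
$(1+k^-+k^+)\,p^+(\eta,-\lambda)$ by a bounded solution. Dividing by $\eta$ and
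using Theorem \ref{krein}{\bf c} gives
$$1/\Phi_\nu=P_a\,(1+k^-+k^+).$$
This is a factorization, with $W_n=w_n+\sigma^-(\{a_n\})$ and $t_n=1-w_n/W_n$.
Every step can be reversed, since Krein's correspondence is a bijection.
\end{proof}

Given a factorization, an \emph{obstacle} is a gap $(c,d)$ of one of the measures
$\sigma+\tau^N$, $N\ge0$, for which there is a function
\begin{equation}\label{obst}
G\in\cH_d\setminus\cH_c\qquad\text{with}\qquad\sum_nW_n|G(a_n)|^2<\infty .
\end{equation}
The spaces here are those of $\sigma+\tau^N$.

\begin{proposition}\label{main}
A probability law on $(0,\infty)$ is a hitting law if and only if its Laplace
transform has a factorization with one of the following properties:
\begin{enumerate}
\item[(i)] $\sum W_n=\infty$ and there is no obstacle;
\item[(ii)] $\sigma$ has no gap and $\tau$ is full.
\end{enumerate}
In case (i) the diffusion can be taken with speed measure of support $(-\infty,1)$.
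\end{proposition}

The proof uses a description of $\Sigma(\rho)$ that involves only $\rho$. Write
$\|\cdot\|_\rho$ for the norm of $L^2(\rho)$, and put
$R_wG(s)=(G(s)-G(w))/(s-w)$. Let $\cC(\rho)$ be the family of linear spaces $\cH$
of entire functions such that
\begin{itemize}
\item $\|\cdot\|_\rho$ is a complete norm on $\cH$, and point evaluations are continuous;
\item $\cH$ is invariant under $G\mapsto\overline{G(\bar{\,\cdot\,})}$ and under every $R_w$, $w\in\mathbb C$.
\end{itemize}
By de Branges' ordering theorem (Theorem \ref{chain}),
$\cC(\rho)=\{\cH_y:y\in\Sigma(\rho)\}$. Moreover,
\begin{equation}\label{kappa}
\kappa_\rho(\cH):=\sup\{|G(0)|^2:G\in\cH,\ \|G\|_\rho\le1\}
\quad\text{satisfies}\quad\kappa_\rho(\cH_y)=y .
\end{equation}
The gaps correspond to the pairs of spaces in $\cC(\rho)$ of which one has
codimension one in the other.

Two measures are \emph{comparable} if each is at most a constant multiple of the
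other. Comparable measures have the same family $\cC$, so if one is full then so is
the other. Two measures are \emph{comparable at infinity} if they are comparable
outside a bounded set. Perturbations of de Branges spaces by point masses have been
studied before; see, e.g., \cite{RST}. We need the following simple facts.

\begin{lemma}\label{pert}
Let $\rho,\rho'$ be spectral measures and $\cH\in\cC(\rho)$.

\noindent{\bf a:} If $\|\cdot\|_\rho\le C\|\cdot\|_{\rho'}$ on $\cH$, then
$\cH\cap L^2(\rho')\in\cC(\rho')$.

\noindent{\bf b:} If $\rho,\rho'$ are comparable at infinity and no non-zero
$G\in\cH$ vanishes $\rho'$-a.e., then the two norms are equivalent on $\cH$.

\noindent{\bf c:} If $\rho,\rho'$ are comparable at infinity and neither is of
trace class, then $\cC(\rho)=\cC(\rho')$.
\end{lemma}

\begin{proof}
{\bf a:} A Cauchy sequence for $\|\cdot\|_{\rho'}$ converges in $\cH$, hence
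pointwise. By Fatou's lemma it also converges in $L^2(\rho')$. Invariance under
$R_w$ follows from the bound $|R_wG(s)|\le C'(1+|G(s)|)/(1+s)$ for $s\ge0$.

{\bf b:} The unit ball of $\cH$ is locally uniformly bounded, so
$\|\cdot\|_{\rho'}\le C\|\cdot\|_\rho$. Suppose that $\|G_j\|_\rho=1$ and
$\|G_j\|_{\rho'}\to0$. A subsequence converges weakly, hence locally uniformly. The
limit vanishes $\rho'$-a.e., so it is zero. Comparability at infinity now gives
$\|G_j\|_\rho\to0$ along the subsequence, a contradiction.

{\bf c:} The functions in $\cH$ have order at most $1/2$. If a non-zero one
vanished $\rho'$-a.e., then $\rho'$ would be of trace class. So {\bf b} applies,
and the roles of $\rho$ and $\rho'$ are symmetric.
\end{proof}

\begin{lemma}\label{stay}
If there is an obstacle and infinitely many $t_n$ are positive, then
$\sigma+\tau_t$ has a gap.
\end{lemma}

\begin{proof}
Let the obstacle be the gap $(c,d)$ of $\rho=\sigma+\tau^N$. Choose $N$ atoms
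$b_1,\dots,b_N$ of $\tau_t$ beyond $a_N$. Let $\rho'$ be the sum of $\sigma$ and
these atoms.

Suppose that $F\in\cH_d$ vanishes $\rho'$-a.e. Then
$F(s)\prod_{j\le N}(s-a_j)/(s-b_j)$ belongs to $\cH_d$, by invariance under the
$R_{b_j}$. It vanishes $\rho$-a.e., so $F=0$. Lemma \ref{pert}{\bf b} gives
$\|\cdot\|_\rho\le C\|\cdot\|_{\rho'}\le C\|\cdot\|_{\sigma+\tau_t}$ on $\cH_d$.

By Lemma \ref{pert}{\bf a}, both $\cH_c\cap L^2(\tau_t)$ and
$\cH_d\cap L^2(\tau_t)$ belong to $\cC(\sigma+\tau_t)$. By (\ref{obst}), the first
has codimension one in the second.
\end{proof}

When the sequence $a$ is infinite, give $Q=[0,1]^{\mathbb N}$ the product topology.
A property holds \emph{for generic $t$} if it holds on a dense $G_\delta$ subset of
$Q$.

\begin{lemma}\label{baire}
If $a$ is infinite and there is no obstacle, then $\sigma+\tau_t$ is full for
generic $t$.
\end{lemma}

\begin{proof}
By dominated convergence and Theorem \ref{krein}{\bf a}, the string of
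$\sigma+\tau_t$ is vaguely continuous in $t$. So for $0<c_1<c_2$ the set
$$A=\{t:\ \Sigma(\sigma+\tau_t)\cap(c_1,c_2)=\emptyset\}$$
is closed. By Baire's theorem, applied with rational $c_1,c_2$, it suffices to show
that $A$ has empty interior.

Suppose not. Then there are $N$ and $t_1,\dots,t_N\in(0,1]$ such that every
sequence beginning with these numbers lies in $A$. Put
$\rho=\sigma+\sum_{n\le N}t_nW_n\delta_{a_n}$.

We may assume that $\Sigma(\rho)$ meets $[c_2,\infty)$. To see this, write
$b=a_{N+1}$ and $\rho_\varepsilon=\rho+\varepsilon W_{N+1}\delta_b$ for
$0<\varepsilon\le1$. If $\Sigma(\rho_1)$ is bounded, the largest space $\cH$ in
$\cC(\rho_1)$ is all of $L^2(\rho_1)$. It contains a function $F$ that vanishes
$\rho$-a.e.\ and has $F(b)=1$. We have $F(0)\ne0$, since otherwise $F(s)(s-b)/s$
would be a non-zero element of $\cH$ of norm zero. Hence
$$\kappa_{\rho_\varepsilon}(\cH)\ge|F(0)|^2/(\varepsilon W_{N+1})\to\infty
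\quad\text{as }\varepsilon\to0 .$$
So whether or not $\Sigma(\rho_1)$ is bounded, some $\Sigma(\rho_\varepsilon)$
meets $[c_2,\infty)$. We replace $N$ by $N+1$ and $\rho$ by this
$\rho_\varepsilon$.

Now $(c_1,c_2)$ lies in a gap $(c,d)$ of $\rho$. For $N'>N$ and
$0\le\varepsilon\le1$, put
$\rho_{N',\varepsilon}=\rho+\varepsilon(\tau^{N'}-\tau^N)$. The space $\cH_d$
belongs to $\cC(\rho_{N',\varepsilon})$. Hence
$\kappa_{\rho_{N',\varepsilon}}(\cH_d)$ lies in $\Sigma(\rho_{N',\varepsilon})$,
and so it avoids $(c_1,c_2)$. This number is continuous in $\varepsilon$ and equals
$d\ge c_2$ at $\varepsilon=0$. It is therefore at least $c_2$ at $\varepsilon=1$.
Thus there is $G_{N'}\in\cH_d$ with
$$G_{N'}(0)=1,\qquad
\|G_{N'}\|_\rho^2+\sum_{N<n\le N'}W_n|G_{N'}(a_n)|^2\le1/c_2 .$$
Let $G$ be a weak limit point in $\cH_d$ as $N'\to\infty$. Then $G(0)=1$,
$\|G\|_\rho^2\le1/c_2$ and $G\in L^2(\tau)$. Since $\kappa_\rho(\cH_c)=c<c_2$, we
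have $G\notin\cH_c$. As $\rho$ is comparable to $\sigma+\tau^N$, this is an
obstacle, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Condition (\ref{regular}) says that $\sigma^-$ has no gap and $\sigma^+$ is full.
We use Proposition \ref{yam}.

In case (ii), take $t=0$. In case (i), Lemma \ref{baire} shows that $\sigma+\tau_t$
is full for generic $t$. The lemma also applies with $\sigma$ replaced by $0$.
Indeed, the spaces in $\cC(\tau^N)$ are the spaces of polynomials of degree less
than $j$, $j\le N$, and no non-zero polynomial is in $L^2(\tau)$ when
$\sum W_n=\infty$. So $\tau_{1-t}$ is full for generic $t$. Also all $t_n<1$ for
generic $t$. Any $t$ with these three properties gives the required diffusion.

Conversely, suppose that $\sigma+\tau_t$ has no gap and $\tau_{1-t}$ is full, with
all $t_n<1$. Then $\sum W_n=\infty$ by Theorem \ref{krein}{\bf b}. If infinitely
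many $t_n$ are positive, Lemma \ref{stay} gives (i). Otherwise $\tau$ is comparable
to $\tau_{1-t}$, hence full. In that case a gap of $\sigma$ would give a gap of
$\sigma+\tau_t$ by Lemma \ref{pert}{\bf a}, so (ii) holds.
\end{proof}

\begin{remark}\label{simple}
{\bf (1)} If $\sigma$ is not of trace class, Lemma \ref{pert}{\bf c} shows that
only $N=0$ matters in the definition of an obstacle. In that case (ii) implies (i).
The need for $N>0$ in general is akin to a finite index of determinacy in the
moment problem \cite{BD}.

{\bf (2)} The proof does not produce the diffusion explicitly, and its speed
measure may be singular. We do not determine when it can be chosen to solve a
stochastic differential equation.
\end{remark}

The factorizations of a given $\Phi$ are easy to locate (cf.\
\cite[Section 1.2]{KS}). By Theorem \ref{exp},
\begin{equation}\label{xi}
-\log\Phi(\lambda)=\int_0^\infty\frac{\lambda\,\xi(s)}{s(s+\lambda)}\,ds,
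\qquad\xi(s)=\#\{n:a_n\le s\}+\theta(s),
\end{equation}
where $\theta\in[0,1]$ is the phase of $1+k$. The function $\xi$ is determined
a.e.\ by $\Phi$. In particular, either all factorizations have $a$ infinite or none
has. If $a$ is infinite, put
$$\alpha_n=\operatorname{ess\,sup}\{s:\xi(s)<n\},\qquad
\beta_n=\operatorname{ess\,inf}\{s:\xi(s)>n\},\qquad J_n=(\alpha_n,\beta_n).$$
Then $\xi=n$ a.e.\ on $J_n$, and every factorization satisfies
\begin{equation}\label{loc}
0<\alpha_n\le a_n\le\beta_n\le\alpha_{n+1}.
\end{equation}
Since $\theta=1$ on $(\alpha_n,a_n)$ and $\theta=0$ on $(a_n,\beta_n)$, we also
have $\sigma(J_n)=0$.

\section{Particular classes of functionals}

For $X=B^{(\mu)}$ started at $0$, the scale variable is $y=1-e^{-2\mu x}$, and
$\nu$ is the image of
\begin{equation}\label{bm}
\mu^{-1}f(x)\,e^{2\mu x}\,dx .
\end{equation}

\subsection{One-sided functionals}

Suppose that $\nu$ vanishes on $(-\infty,0)$ and has infinite support. For
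$B^{(\mu)}$ this means that $f=0$ a.e.\ on $(-\infty,0)$ and $f$ is not a.e.\ zero.
Then
\begin{equation}\label{pf}
1/\Phi_\nu(\lambda)=\prod_{n\ge1}(1+\lambda/\lambda_n),\qquad
0<\lambda_1<\lambda_2<\cdots,\quad\sum1/\lambda_n<\infty ,
\end{equation}
where the $\lambda_n$ are the eigenvalues with reflection at $0$ and absorption at
$1$; see \cite{KK,Ke}.

\begin{proposition}\label{onesided}
Every law of the form (\ref{pf}) is the hitting law of a diffusion whose speed
measure has support $(-\infty,1)$ and has no atoms. In particular, this holds for
every one-sided functional as above.
\end{proposition}

\begin{proof}
Take $a_n=(\lambda_n\lambda_{n+1})^{1/2}$ and
$1+k=\prod(1+\lambda/\lambda_n)/(1+\lambda/a_n)$. By interlacing, this gives a
factorization with $\sigma=0$. We have $\gamma=0$ because
$\prod a_n/\lambda_{n+1}=0$. We have $\sum W_n=\infty$ because
$\prod a_n/\lambda_n=\infty$. As in the proof of Proposition \ref{main}, both
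$\tau_t$ and $\tau_{1-t}$ are full for generic $t$. By the symmetry
$t\leftrightarrow1-t$, it remains to show that the string $m_t$ of $\tau_t$ has no
atoms for generic $t$.

For $0<c_1<c_2$ and $Y>0$, let $A$ be the set of $t$ such that
$$m_t[0,y)\le c_1\quad\text{and}\quad m_t[0,y]\ge c_2\quad\text{for some }y\le Y .$$
The set $A$ is closed by vague continuity. Countably many such sets cover all $t$
for which $m_t$ has an atom. Suppose that $A$ contains every sequence beginning
with some $t_1,\dots,t_N\in(0,1]$. For $N'>N$, consider the sequence
$$(t_1,\dots,t_N,\varepsilon,\dots,\varepsilon,0,0,\dots),\qquad0\le\varepsilon\le1,$$
with $\varepsilon$ in the places $N+1,\dots,N'$. By Theorem \ref{krein}{\bf d}, the
total mass of the first $N$ atoms of its string is continuous in $\varepsilon$.
This mass avoids $(c_1,c_2)$ and is at least $c_2$ at $\varepsilon=0$. So it is at
least $c_2$ at $\varepsilon=1$.

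Take $\varepsilon=1$ and let $N'\to\infty$. The strings converge to a string $m$
with $m(\{0\})=0$ and with an infinite spectral measure. Hence $\supp m$
accumulates at $0$, and the first $N$ atoms of the approximating strings tend to
$0$. This forces $m(\{0\})\ge c_2$, a contradiction. So $A$ is nowhere dense.
\end{proof}

\begin{remark}\label{entrance}
A hitting time from an entrance boundary has a law of the form (\ref{pf})
\cite{Ke}, so it is covered by (\ref{regular}).

If sticky points are allowed, the statement about one-sided functionals can also be
obtained by Biane's interchange of scale and speed \cite{Bi}. That construction
turns the intervals where $f$ vanishes into atoms. Proposition \ref{onesided} shows
that atoms can be avoided.
\end{remark}

\subsection{Functions with zeros to the right of the starting point}

\begin{proposition}\label{right}
Assume that $\supp\nu\supset(-\infty,0]$, that
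$\int_{(-\infty,0)}|y|\,\nu(dy)=\infty$, and that $\nu(0,\varepsilon)>0$ for every
$\varepsilon>0$. Then $I(f)$ has a hitting law.
\end{proposition}

\begin{proof}
Take the factorization and the sequence $t$ that belong to $\nu$. By Theorem
\ref{krein}{\bf b}, $\sigma^+$ has infinite mass, so $\sum W_n=\infty$. The measure
$\sigma^-=\sigma+\tau_t$ has no gap and is not of trace class. If infinitely many
$t_n$ are positive, there is no obstacle by Lemma \ref{stay}. Otherwise
$\cC(\sigma+\tau^N)=\cC(\sigma^-)$ for all $N$ by Lemma \ref{pert}{\bf c}, and
again there is no obstacle. So (i) holds.
\end{proof}

By (\ref{bm}), the integral condition for $B^{(\mu)}$ reads
$\int_{-\infty}^0f=\infty$. For example, the restricted Dufresne functional
$\int_0^\infty\exp(-2B^{(\mu)}_s)\,\one_{\{B^{(\mu)}_s\notin C\}}\,ds$ has a
hitting law for every closed set $C\subset(0,\infty)$.

\subsection{Continuous spectrum on the left}

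Write $\sigma^+=\sum w_n\delta_{a_n}$. The $a_n$ are the Dirichlet eigenvalues of
$\nu$ on $(0,1)$. Let $e_n$ be the corresponding eigenfunction, continued to
$(-\infty,1)$ as a solution of the same equation:
$$de_n'=-a_ne_n\,d\nu,\qquad e_n(0)=0,\qquad a_n\int_{(0,1)}e_n^2\,d\nu=1 .$$
By Theorem \ref{krein}{\bf c} we have $w_n=e_n'(0)^2$. Hence, with $q$ taken for
the left string,
\begin{equation}\label{en}
e_n'(-v)=\pm\sqrt{w_n}\;q(v,a_n)\quad\text{for a.e. }v>0 .
\end{equation}

\begin{proposition}\label{rigid}
Assume that, for some $s_0$, the support of $\sigma^-$ contains $[s_0,\infty)$ and
$\sigma^-$ has no atoms there. Then $I(f)$ has a hitting law if and only if both of
the following hold:
\begin{enumerate}
\item[(1)] $\nu(0,\varepsilon)>0$ for every $\varepsilon>0$;
\item[(2)] for every maximal $\nu$-null open interval $(-d,-c)$ of $(-\infty,0)$,
and every $h\in L^2(-d,0)$ with $\int_{-d}^{-c}h\ne0$,
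$$\sum_n\Big|\int_{-d}^0h(y)\,e_n'(y)\,dy\Big|^2=\infty .$$
\end{enumerate}
\end{proposition}

\begin{proof}
If $a$ is finite, then (1) fails. Every factorization then has a finite sequence
$a$, so the law is not a hitting law.

Let $a$ be infinite. In the factorization that belongs to $\nu$, we have
$\sigma=\sigma^-$ on $[s_0,\infty)$ and $W_n=w_n$ for large $n$. Since
$\sigma(J_n)=0$, the intervals $J_n$ are empty for large $n$. By (\ref{loc}), any
other factorization has $\tilde a_n=a_n$ for large $n$. So $(1+\tilde k)/(1+k)$ is
a rational function with a finite positive limit at infinity.

By Stieltjes inversion, $\tilde\sigma$ and $\sigma^-$ are comparable at infinity,
and $\tilde W_n/w_n$ is bounded away from $0$ and $\infty$. Lemma
\ref{pert}{\bf c} gives $\cC(\tilde\sigma+\tilde\tau^N)=\cC(\sigma^-)$ for all $N$.
Therefore, for every factorization, condition (i) says the same thing:
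$\sum w_n=\infty$, and no gap of $\sigma^-$ admits a function
$G\in\cH_d\setminus\cH_c$ with $\sum w_n|G(a_n)|^2<\infty$.

The first requirement is (1), by Theorem \ref{krein}{\bf b}. The second is (2), by
(\ref{spaces}) and (\ref{en}). Finally, (ii) implies (i) by Remark \ref{simple}.
\end{proof}

For $B^{(\mu)}$ the assumption holds whenever $f=1$ near $-\infty$, whatever $f$ is
elsewhere. Near $-\infty$, $\psi_\lambda$ is then a multiple of
$\exp((\sqrt{\mu^2+2\lambda}-\mu)x)$. At $\lambda=-s+i0$ with $2s>\mu^2$, this
solution has a non-zero Wronskian with its complex conjugate. So $k^-$ has
continuous non-real boundary values there, and $\sigma^-$ has a positive continuous
density on $(\mu^2/2,\infty)$.

In particular, by (1), the time spent in $(-\infty,0)\cup(1,2)$ does not have a
hitting law.

\subsection{An occupation time with an arithmetic answer}

\begin{proposition}\label{odd}
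Let $\mu>0$, $0\le\ell<\ell'$ and $A=(-\infty,-\ell')\cup(-\ell,1)$. Then
$\int_0^\infty\one_A(B^{(\mu)}_s)\,ds$ has a hitting law if and only if $\ell$ is
not an odd integer.
\end{proposition}

\begin{proof}
Proposition \ref{rigid} applies and (1) holds. The only interval to consider in (2)
corresponds to $-\ell'<x<-\ell$.

We compute in the variable $x$. On $(-\ell,1)$ we have
$e_n=C_ne^{-\mu x}\sin\omega_nx$, where $2a_n=\mu^2+\omega_n^2$. On $(1,\infty)$,
$e_n$ is a multiple of $e^{-2\mu x}$. Matching at $x=1$ gives
$\omega_n\cot\omega_n=-\mu$. This equation has no root at zero or on the imaginary
axis, and its positive roots satisfy $\omega_n=(n-\frac12)\pi+O(1/n)$. By
(\ref{bm}) and the normalization, $|C_n|\omega_n$ is bounded away from $0$ and
$\infty$. On $[-\ell,0]$ we have, uniformly,
$$\frac{de_n}{dy}=\frac{C_n\omega_n}{2\mu}\,e^{\mu x}
\Big(\cos\big((n-\tfrac12)\pi x\big)+O(1/n)\Big).$$
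This derivative is constant for $-\ell'\le x\le-\ell$.

The functions $\cos((n-\frac12)\pi x)$ are orthogonal, with equal norms, on each
interval between consecutive integers. By Bessel's inequality, the part of the
integral in (2) over $-\ell<x<0$ is square summable in $n$, for every $h$. Hence
(2) fails exactly when
$$\sum_n\cos^2\big((n-\tfrac12)\pi\ell\big)<\infty .$$
If the terms tend to zero, the addition formula gives $\sin\pi\ell=0$. For even
$\ell$ all the terms equal $1$, and for odd $\ell$ they all vanish.
\end{proof}

\section{A sufficient condition on the Laplace transform}

We now treat the situation opposite to that of Proposition \ref{rigid}, in which
the intervals $J_n$ are long. The estimate (\ref{trace}) below is a trace formula
for the phase of a diagonal Green function, in the spirit of \cite{GS}.

\begin{proposition}\label{loose}
If $\Phi$ has a factorization with $a$ infinite and
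$$\sum_n\log(\beta_n/\alpha_n)=\infty,$$
then $\Phi$ is the transform of a hitting law. Condition (i) holds for the
factorization with $a_n=(\alpha_n\beta_n)^{1/2}$.
\end{proposition}

\begin{proof}
{\sl Step 1: the factorization.} Replace each $a_n$ by $(\alpha_n\beta_n)^{1/2}$.
By (\ref{loc}), the new sequence is strictly increasing and has summable
reciprocals. The new $\theta$ in (\ref{xi}) takes values in $[0,1]$, so it defines
a new function $k$. If $J_n\ne\emptyset$, then $\theta$ jumps from $1$ to $0$ at
$a_n$, so $k$ has a simple pole at $-a_n$. If $J_n=\emptyset$, then $a_n$ has not
moved, and $1+k$ has been multiplied by a function that is analytic and non-zero at
$-a_n$. In both cases $W_n>0$, so we again have a factorization. Put
$$M(s)=-\frac{1+k(-s)}{s}=\gamma+\int\frac{(\delta_0+\sigma+\tau)(dv)}{v-s}.$$
Then $M>0$ on $(\alpha_n,a_n)$ and $M<0$ on $(a_n,\beta_n)$.

{\sl Step 2: an estimate.} Let $\rho\le\sigma+\tau$. Let $F$ be a real entire
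function with $0<\|F\|_\rho<\infty$ that is orthogonal in $L^2(\rho)$ to every
$R_sF$. Define
$$U(s)=\int\frac{F(v)\,\rho(dv)}{v-s},\qquad
g(s)=\int\frac{F(v)^2\,\rho(dv)}{v-s}.$$
The orthogonality says that $g=FU$. In particular, $F$ has only real zeros.

The matrix $\left(\begin{smallmatrix}g&U\\U&M\end{smallmatrix}\right)$ has
non-negative imaginary part in the upper half-plane, and it is non-negative for
$s<0$. The same then holds for its Schur complements
$$B=M-U/F,\qquad\tilde g=g-U^2/M .$$
Note that
\begin{equation}\label{signs}
g=F^2(M-B),\qquad\tilde g=F^2(M-B)B/M .
\end{equation}
On the negative axis we have $\tilde g\le g$. At $s=-1$, the Cauchy--Schwarz
inequality gives $U^2\le g\,(M-1)$, so $\tilde g(-1)\ge g(-1)/M(-1)$.

Thus $\lambda g(-\lambda)$ and $\lambda\tilde g(-\lambda)$ are non-zero complete
Bernstein functions bounded by $\|F\|_\rho^2$. The phase of the first equals $1$ on
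every interval where $g$ is analytic and positive, and likewise for the second. Let
$\Omega$ be the union of all these intervals in $(0,\infty)$. Letting
$\lambda\to\infty$ in Theorem \ref{exp} gives
\begin{equation}\label{trace}
\int_\Omega\frac{ds}{1+s}\le\log\frac{M(-1)\,\|F\|_\rho^4}{g(-1)^2}.
\end{equation}

{\sl Step 3: sign changes.} For $J_n\ne\emptyset$, put
$s_j=\alpha_n(\beta_n/\alpha_n)^{j/4}$ for $j=0,\dots,4$, so that $s_2=a_n$. We
claim that $\Omega$ contains one of the four intervals $(s_j,s_{j+1})$ in each of
the following cases:
\begin{enumerate}
\item[(a)] $F$ vanishes at $s_1$ or at $s_3$;
\item[(b)] $\rho(\{a_n\})=0$ and $F$ has a zero in $[s_1,s_3]$;
\item[(c)] $\rho(\{a_n\})=W_n$ and $F$ has no zero in $[s_1,s_3]$.
\end{enumerate}
The function $g=FU$ is strictly increasing on every interval that $\rho$ does not
charge. This proves the claim in cases (a) and (b).

In case (c), the poles of $M$ and $U/F$ at $a_n$ cancel. So $B$ is analytic and
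non-decreasing on $[s_1,s_3]$. If $B(s_2)\le0$, then $g>0$ on $(s_1,s_2)$ by
(\ref{signs}). If $B(s_2)>0$, then $\tilde g>0$ on $(s_2,s_3)$.

Suppose now that one of (a), (b), (c) holds for every $n$ in a set $D$. Since
$\alpha_n\ge\alpha_1>0$, the estimate (\ref{trace}) gives
\begin{equation}\label{sum}
\sum_{n\in D}\log\frac{\beta_n}{\alpha_n}\le
4\Big(1+\frac1{\alpha_1}\Big)\log\frac{M(-1)\,\|F\|_\rho^4}{g(-1)^2}.
\end{equation}
If $\sum W_n<\infty$, we may take $\rho=\tau$ and $F=1$. Then (c) holds for all $n$
with $J_n\neq\emptyset$, and (\ref{sum}) contradicts the hypothesis. Hence
$\sum W_n=\infty$.

{\sl Step 4: there is no obstacle.} Suppose that a gap $(c,d)$ of
$\rho_0=\sigma+\tau^N$ is an obstacle. We may take $G$ in (\ref{obst}) to be real.
Let $D$ be a finite set of indices $n>N$ with $J_n\ne\emptyset$. For
$t\in[0,1]^D$, put $\rho_t=\rho_0+\sum_{n\in D}t_nW_n\delta_{a_n}$. Let $F_t$ be
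the element of $G+\cH_c$ with the least $\rho_t$-norm. It is real and depends
continuously on $t$. It is orthogonal in $L^2(\rho_t)$ to $\cH_c$, which contains
every $R_sF_t$ by Theorem \ref{chain}. So Steps 2 and 3 apply to $(\rho_t,F_t)$.

We have $\|F_t\|_{\rho_t}\le\|G\|_{\sigma+\tau}$. Hence all the $F_t$ lie in one
weakly compact subset of $G+\cH_c$, independent of $D$ and $t$. On this subset the
functional $\int|F|^2(1+v)^{-1}\rho_0(dv)$ is positive and weakly lower
semicontinuous, so it is bounded below by a positive constant. This bounds $g(-1)$
from below. The right hand side of (\ref{sum}) is therefore bounded independently
of $D$ and $t$.

For $n\in D$, let $V_n^-$ be the set of $t$ for which $F_t$ has no zero in
$[s_1,s_3]$. Let $V_n^+$ be the set of $t$ for which $F_t$ has a zero in
$(s_1,s_3)$ but none at $s_1$ or $s_3$. These sets are disjoint. They are
relatively open by Hurwitz's theorem, because all zeros are real. Choose a
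continuous function $\chi_n$ that is positive exactly on $V_n^+$ and negative
exactly on $V_n^-$. By Brouwer's theorem there is $t\in[0,1]^D$ with
$$t_n=\max\{0,\min\{1,\,t_n-\chi_n(t)\}\}\qquad\text{for all }n\in D .$$
If $\chi_n(t)=0$, we are in case (a). If $\chi_n(t)>0$, then $t_n=0$ and we are in
case (b). If $\chi_n(t)<0$, then $t_n=1$ and we are in case (c). So (\ref{sum})
holds for every finite $D$ with a uniform bound. This contradicts the hypothesis.
\end{proof}

\begin{example}\label{bounded}
Let $A$ be a bounded Borel set that contains an interval of $(0,\infty)$ of length
$L>6L^-$, where $L^-=|A\cap(-\infty,0)|$. We show that the time spent in $A$ by
$B^{(\mu)}$ has a hitting law.

Normalize $\psi_\lambda=1$ near $-\infty$. Then $\psi_{-s}(0)$ and $\psi_{-s}(1-)$
are canonical products in $s$ with simple positive zeros, and $\xi$ is the
difference of their counting functions. Consider an interval between consecutive
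zeros of $\psi_{-s}(1-)$. If its closure contains no zero of $\psi_{-s}(0)$, then
$\xi$ jumps up at both ends, so the interval is one of the $J_n$.

Measure lengths in the variable $\omega=\sqrt{2s}$. The Dirichlet eigenvalues of
the interval of length $L$ are at most $\pi/L$ apart. Imposing the two Dirichlet
conditions is a perturbation of rank two. So consecutive large zeros of
$\psi_{-s}(1-)$ are at most $3\pi/L$ apart. By Krein's asymptotic formula
\cite{KK}, $\psi_{-s}(0)$ has $(L^-/\pi+o(1))\,\omega$ zeros below $\omega$, and
each of them spoils at most two intervals. Therefore $\bigcup J_n$ has lower
density at least $1-6L^-/L>0$ in the variable $\omega$. It has infinite logarithmic
measure, and Proposition \ref{loose} applies.
\end{example}

\section{Appendix on strings}

The first theorem collects classical results of Krein's theory; see
\cite{KK,DM,KW}, and also \cite{E} for part {\bf c}. For a string $m$ and
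$\lambda>0$, let $u$ be the bounded solution of $du'=\lambda u\,dm$ with $u(0)=1$.
The Krein function of $m$ is $k(\lambda)=\lambda m(\{0\})-u'(0+)$.

\begin{theorem}\label{krein}
{\bf a:} The formula
$$k(\lambda)=\lambda m(\{0\})+\int\frac{\lambda}{\lambda+s}\,\rho(ds)$$
gives a bijection between strings $m$ and pairs $(m(\{0\}),\rho)$, where $\rho$ is
a spectral measure. The measure $\rho$ depends only on $m|_{(0,\infty)}$. Pointwise
convergence of Krein functions is equivalent to vague convergence of strings.

\noindent{\bf b:} $\rho$ has infinite mass if and only if $m(0,\varepsilon)>0$ for
all $\varepsilon>0$.

\noindent{\bf c:} $\rho$ is of trace class if and only if
$\int y\,m(dy)<\infty$. If $a_n$ are then its atoms, we have
$\lim_{y\to\infty}p(y,-\lambda)/y=P_a(\lambda)$ and
$1/\rho(\{a_n\})=a_n\int p(y,a_n)^2\,m(dy)$.

\noindent{\bf d:} If $\rho$ consists of $n$ atoms, then so does $m_\rho$. On the
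set of finitely supported $\rho$ with at least $j$ atoms, the mass of the $j$-th
atom of $m_\rho$ is a continuous function of the moments of $\rho$ of orders
$0,\dots,2j-1$ (Stieltjes' formulae).
\end{theorem}

\begin{theorem}\label{chain}
Let $\rho$ be a spectral measure.

\noindent{\bf a:} The map $h\mapsto\hat h$ in (\ref{spaces}) extends to a partial
isometry of $L^2(0,\infty)$ onto $L^2(\rho)$. Its initial space consists of the
functions that are constant on each component of
$[0,\infty)\setminus\Sigma(\rho)$.

\noindent{\bf b:} For $y\in\Sigma(\rho)$, the space $\cH_y$ belongs to $\cC(\rho)$
and consists of functions of order at most $1/2$. If $(c,d)$ is a gap, then
$R_w\cH_d\subset\cH_c$.

\noindent{\bf c:} Every member of $\cC(\rho)$ is one of the spaces $\cH_y$.
\end{theorem}

Part {\bf a} is the eigenfunction expansion for the dual string \cite{KK,DM}. Since
$q(\cdot,0)=1$, it gives (\ref{kappa}). The invariance statements in {\bf b} follow
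from variation of constants:
$$R_wq(y,\cdot)(s)=\int_0^y\Gamma(y,v,w)\,q(v,s)\,dv,$$
where the kernel $\Gamma$ is locally bounded and vanishes when $m_\rho(v,y]=0$.

Part {\bf c} comes from the ordering theorem \cite[Theorem 35]{dB}. In the form
needed here, it states that two de Branges spaces which are invariant under the
$R_w$ and lie isometrically in the same $L^2(\rho)$ are ordered by inclusion. Let
$\cH\in\cC(\rho)$, and let $c\le\kappa_\rho(\cH)$ be the largest point of
$\Sigma(\rho)$ with $\cH_c\subset\cH$. If $c=\max\Sigma(\rho)$, then
$\cH_c=L^2(\rho)$ by {\bf a}, so $\cH=\cH_c$. Otherwise put
$d=\inf\{y\in\Sigma(\rho):y>c\}$. Then $\cH_c\subset\cH\subset\cH_d$, and
$\dim\cH_d/\cH_c\le1$ by {\bf a}. So $\cH$ is $\cH_c$ or $\cH_d$.

The last result is the exponential representation in \cite[Chapter 6]{SSV}.

\begin{theorem}\label{exp}
The non-zero complete Bernstein functions are exactly the functions
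$$h(\lambda)=h(1)\exp\int_0^\infty\Big(\frac1{1+s}-\frac1{\lambda+s}\Big)\theta(s)\,ds,
\qquad h(1)>0,\quad0\le\theta\le1 .$$
The phase $\theta(s)=\pi^{-1}\arg h(-s+i0)$ is unique a.e. If $h(0+)=1$, the
formula reads $\log h(\lambda)=\int_0^\infty\frac{\lambda\,\theta(s)}{s(s+\lambda)}\,ds$.
\end{theorem}

\end{document}
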